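# Persistence over all fields in cubic time: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Tinarrage recently proved that the barcodes of a filtration with $N$ simplices and dimension $\ell$ can be computed over all fields at once in $O(N^3\log(\ell+1))$ arithmetic operations. We give a short, self-contained proof of their theorem in its general form, for arbitrary integer matrices. Their vineyard updates and amortized analysis are replaced by one telescoping identity. The proof uses only Gaussian elimination, Hadamard's inequality and the Chinese remainder theorem.

## 1. The theorem

For a nonzero column vector $v$, let $\operatorname{low}v$ be the largest index of a nonzero entry. A *reduction* of an integer matrix $D$ over a field $F$ is a matrix $DV$ whose nonzero columns have distinct lows, where $V$ is upper unitriangular over $F$. Its *pivot sequence* lists the lows of its columns, with the symbol $\bot_j$ if column $j$ is zero. This sequence depends only on $D$ and $F$. When $D$ is the boundary matrix of a simplex-wise filtration, it encodes the barcodes over $F$ [ELZ, ZC].

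A prime $p$ is *exceptional* if the pivot sequences over $\mathbb F_p$ and $\mathbb Q$ differ. Let $\mathcal P$ be the set of exceptional primes. A reduction remains a reduction after a field extension, so the sequences over $\mathbb Q$ and over $\mathbb F_p$ for $p\in\mathcal P$ account for all fields.

We use the cost model of [DT]. An *arithmetic operation* is one of $+,-,\times,\div$ in $\mathbb Q$ or $\mathbb F_p$, a gcd, a divisibility test, or the factorization of an integer. As usual, elements of $\mathbb F_p$ are stored as integers in $[0,p)$, and taking a residue counts as one operation. Section 5 shows that the operation count does not depend on this convention.

Let $\|D\|_{2,\infty}$ be the largest Euclidean norm of a column of $D$, and put
$$L=\max(1,\log_2\|D\|_{2,\infty}).$$

**Theorem.** *There is a deterministic algorithm that, given $D\in\mathbb Z^{n\times m}$, outputs $\mathcal P$, the pivot sequence over $\mathbb Q$, and the pivot sequence over $\mathbb F_p$ for every $p\in\mathcal P$. It uses*
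$$O\big((m+n)\,m^2L\big)\subseteq O\big((m+n)^3L\big)$$
*arithmetic operations, on operands of $O(mL)$ bits.*

The boundary matrix of a simplex-wise filtration with $N$ simplices and dimension $\ell\ge1$ has $m=n=N$ and $\|D\|_{2,\infty}=\sqrt{\ell+1}$. The bound is then $O(N^3\log(\ell+1))$.

### Previous work

Over one field, the classical algorithm uses $O(N^3)$ operations [ELZ, ZC]. Boissonnat and Maria [BM] introduced Chinese remaindering to treat a given list of primes in one pass, working modulo their product. Obayashi and Yoshiwaki [OY] and Luo and Henselman-Petrusek [LH] gave tests for whether the barcode is independent of the field.

The bound $O((m+n)^3L)$ for all fields is the main theorem of Dey and Tinarrage [DT, §2.2.3]. They also show that treating the exceptional primes one at a time can cost $\Omega(N^4/\log N)$, as can Morozov's omni-field algorithm, and that the bound stated in [BM] can be larger still. To my knowledge, theirs is the only previous proof of a cubic bound. It uses:

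1. reductions with respect to arbitrary row orders, with a five-case vineyard update for adjacent transpositions;
2. three invariants showing that a reordered rational reduction simulates the reduction over $\mathbb F_p$;
3. a bound on the number of displaced pivots by the $p$-adic valuation of a minor, proved by triangularization over $\mathbb Z$;
4. an amortized bound on Kendall distances, through the Diaconis–Graham inequality;
5. gcd tables and binary search to locate pivots, with separate counts for small and large primes.

### What is new

We prove the theorem with a different algorithm that needs none of these five ingredients. A step of Gaussian elimination *reads* one column and one row, at linear cost, and *subtracts* their product, at quadratic cost. At any one step only $O(mL)$ primes need attention, so we can afford to do the reading separately for each. The subtraction is done once for all of them, in a single running sum of integer matrices. Identity (3) below recovers from this sum any entry that a prime needs, in $O(1)$ operations.

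The slightly sharper count for rectangular matrices and the bound on operand size are by-products. The latter shows that the simplification does not come from packing work into very long integers: $O(mL)$ bits is also Hadamard's bound for the minors that [DT] computes and factors.

From [DT] we keep the augmented matrix, the detection of exceptional primes by minors (the first assertion of Lemma 2), and the use of Hadamard's inequality to count primes. The use of Chinese remaindering in persistence is from [BM]. Section 2 describes the standard exhaustive reduction and its Schur complements; see [MS]. Everything we need from these sources is proved below.

## 2. Elimination over one field

Put $h=m+n$ and
$$E=\begin{pmatrix}\mathrm{Id}_m\\ D\end{pmatrix}\in\mathbb Z^{h\times m}.$$
The columns of $E$ are independent over every field. Let $V$ be upper unitriangular. Column $j$ of $EV$ has low $j$ if column $j$ of $DV$ is zero, and low $m+i$ if that column has low $i$. Hence $EV$ is a reduction exactly when $DV$ is, and their pivot sequences agree up to relabelling. From now on we work with $E$.

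Fix a field. Set $S_0=E$, and for $j=1,\dots,m$ define
$$
\begin{aligned}
c_j&=\text{column } j\text{ of }S_{j-1},\qquad \lambda_j=\operatorname{low}c_j,\qquad \pi_j=c_j[\lambda_j],\\
r_j&=\pi_j^{-1}\cdot(\text{row }\lambda_j\text{ of }S_{j-1}),\\
S_j&=S_{j-1}-c_jr_j .
\end{aligned}\tag{1}
$$
Step $j$ subtracts multiples of $c_j$ from the columns so as to clear row $\lambda_j$. Rows that are already zero stay zero.

By induction, $c_j$ is column $j$ of $E$ minus a combination of earlier columns of $E$. In particular $c_j\ne0$, so the step is well defined. Moreover, $c_j$ vanishes in rows $\lambda_1,\dots,\lambda_{j-1}$, so the $\lambda_j$ are distinct. Thus $(c_1\cdots c_m)$ is a reduction of $E$ with pivot sequence $(\lambda_1,\dots,\lambda_m)$.

Write $X[\Lambda]$ for the submatrix of $X$ on a set of rows $\Lambda$. Let $E_j$ consist of the first $j$ columns of $E$, and put
$$\Lambda_j=\{\lambda_1,\dots,\lambda_j\},\qquad B_j=E_j[\Lambda_j].$$

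**Lemma 1.** *For $1\le j\le m$:*

- (a) *$\Lambda_j$ is the set of lows of the nonzero vectors in the column space of $E_j$;*
- (b) *$\det B_j=\pm\pi_1\cdots\pi_j\neq0$;*
- (c) *$S_j=E-E_jB_j^{-1}E[\Lambda_j]$.*

*Proof.* We have $(c_1\cdots c_j)=E_jV_j$ with $V_j$ upper unitriangular.

(a) The vectors $c_1,\dots,c_j$ form a basis of the column space and have distinct lows. So the low of a nontrivial combination is the largest $\lambda_k$ for which $c_k$ has a nonzero coefficient.

(b) With its rows in the order $\lambda_1,\dots,\lambda_j$, the matrix $B_jV_j$ is lower triangular with diagonal $\pi_1,\dots,\pi_j$.

(c) We have $E-S_j=\sum_{k\le j}c_kr_k=E_jY$ for some matrix $Y$. Since $S_j[\Lambda_j]=0$, restricting to the rows $\Lambda_j$ gives $E[\Lambda_j]=B_jY$. ∎

The argument for (a) applies to any reduction, which is why the pivot sequence is unique.

## 3. Few primes are active at each step

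From now on, plain symbols refer to (1) over $\mathbb Q$, and symbols with a superscript $(p)$ refer to (1) over $\mathbb F_p$. Put $\Delta_0=1$ and
$$\Delta_j=\pi_1\cdots\pi_j=\pm\det B_j\in\mathbb Z\setminus\{0\}.$$
The columns of $E$ have norm at most $\sqrt{1+4^L}\le4^L$. Hadamard's inequality bounds the absolute value of a determinant by the product of its column norms, so $|\Delta_j|\le4^{mL}$.

**Lemma 2.** *Let $p$ be prime and $0\le j\le m$. Then $\Lambda_j^{(p)}=\Lambda_j$ if and only if $p\nmid\Delta_j$. In that case the entries of $S_j$ have denominators prime to $p$, and $S_j^{(p)}=S_j\bmod p$.*

Note that $p$ is allowed to divide the earlier minors $\Delta_1,\dots,\Delta_{j-1}$.

*Proof.* The case $j=0$ is trivial. If $\Lambda_j^{(p)}=\Lambda_j$, then $B_j$ is invertible modulo $p$ by Lemma 1(b) over $\mathbb F_p$, so $p\nmid\Delta_j$.

Conversely, suppose $p\nmid\Delta_j$. Then $B_j^{-1}$ and $G=E_jB_j^{-1}$ can be reduced modulo $p$. Let $i\in\Lambda_j$. Since $G[\Lambda_j]$ is the identity, some column $g$ of $G$ equals $1$ at $i$ and vanishes on the rest of $\Lambda_j$. Lemma 1(a) gives $\operatorname{low}g\in\Lambda_j$, so $\operatorname{low}g=i$. Then $g\bmod p$ also has low $i$, and it lies in the column space of $E_j\bmod p$. Lemma 1(a) over $\mathbb F_p$ gives $i\in\Lambda_j^{(p)}$. Both sets have $j$ elements, so they are equal.

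Since the two sets are equal, the formula of Lemma 1(c) over $\mathbb Q$ reduces modulo $p$ to the same formula over $\mathbb F_p$. ∎

Call $p$ *active at step $j$* if $p\mid\Delta_{j-1}\Delta_j$. Let $P_j$ be the set of these primes and $M_j$ their product, so that $M_j\le2^{4mL}$. Then
$$
\lambda_j^{(p)}=\lambda_j\ \text{ for }p\notin P_j,\qquad
\mathcal P=P_1\cup\dots\cup P_m,\qquad
|P_j|\le4mL. \tag{2}
$$
The first two statements follow from Lemma 2, because $\{\lambda_j\}=\Lambda_j\setminus\Lambda_{j-1}$ over each field. The third follows from $2^{|P_j|}\le M_j$.

## 4. Proof of the theorem

For $p\in P_j$, let $u\in[0,p)$ be the inverse of $M_j/p$ modulo $p$, and put $e_{j,p}=uM_j/p$. This integer is $1$ modulo $p$ and $0$ modulo the other primes of $P_j$.

### The algorithm

**Phase A.** Run (1) over $\mathbb Q$ and store $S_0,\dots,S_m$. Factor $\Delta_1,\dots,\Delta_m$ to obtain the sets $P_j$.

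**Phase B.** Set $T_0=0\in\mathbb Z^{h\times m}$. For $j=1,\dots,m$, do the following.

1. For each $p\in P_j$, let $a$ be the largest index below $j$ with $p\nmid\Delta_a$. It exists because $\Delta_0=1$. Obtain $c_j^{(p)}$, $\lambda_j^{(p)}$ and $r_j^{(p)}$ by evaluating only column $j$, and then only row $\lambda_j^{(p)}$, of
$$
\boxed{\,S_{j-1}^{(p)}=(S_a+T_a-T_{j-1})\bmod p.\,}\tag{3}
$$

2. Compute, over $\mathbb Z$,
$$
\hat c_j=\sum_{p\in P_j}e_{j,p}\,c_j^{(p)},\qquad
\hat r_j=\sum_{p\in P_j}e_{j,p}\,r_j^{(p)},\qquad
T_j=T_{j-1}+\hat c_j\hat r_j .
$$

**Phase C.** Output $\mathcal P=\bigcup_jP_j$ and $(\lambda_1,\dots,\lambda_m)$. For each $p\in\mathcal P$ and each $j$, output the computed value $\lambda_j^{(p)}$ if $p\in P_j$, and $\lambda_j$ otherwise.

### Correctness

By (2), it suffices to prove (3). We use induction on $j$.

If $a<k<j$, then $p\mid\Delta_k$ by the choice of $a$, so $p$ was active at step $k$. By induction that step was computed correctly, so $\hat c_k$ and $\hat r_k$ reduce modulo $p$ to $c_k^{(p)}$ and $r_k^{(p)}$. Lemma 2 gives $S_a^{(p)}=S_a\bmod p$. Therefore
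$$
S_{j-1}^{(p)}
=S_a^{(p)}-\sum_{a<k<j}c_k^{(p)}r_k^{(p)}
\equiv S_a-\sum_{a<k<j}\hat c_k\hat r_k
=S_a+T_a-T_{j-1}\pmod p .
$$

### Number of operations

Computing all the matrices $S_j$ and $T_j$ takes $2m$ rank-one updates, which cost $O(hm^2)$ in total. There are $m$ factorizations.

By (2), there are at most $4m^2L$ pairs $(j,p)$ with $p\in P_j$. Each pair costs $O(h)$:

- Testing $p$ against $\Delta_0,\dots,\Delta_m$ finds $a$. It also finds the other steps at which $p$ is active, which lets us list $\mathcal P$ without repetition.
- One column and one row of (3) contain $h+m$ entries, each costing $O(1)$.
- The contribution of $p$ to $M_j$, $e_{j,p}$, $\hat c_j$ and $\hat r_j$ costs $O(h)$.

The output has $O(m(|\mathcal P|+1))=O(m^3L)$ entries. The total is $O(hm^2L)$.

### Size of the operands

Keep fractions in lowest terms. By Lemma 1(c),
$$\Delta_jS_j=\Delta_jE\mp E_j\operatorname{adj}(B_j)\,E[\Lambda_j].$$
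The entries of $E$ are at most $2^L$ in absolute value, and those of $\operatorname{adj}(B_j)$ are at most $4^{mL}$ by Hadamard's inequality. So the entries of $S_j$ have $O(mL)$ bits.

The entries of $\hat c_j$ and $\hat r_j$ are nonnegative and at most $|P_j|M_j^2\le M_j^3\le2^{12mL}$. Hence those of $T_j$ are at most $m\,2^{24mL}$. Every other operand is a residue modulo an active prime, a divisor of some $\Delta_j$ or $M_j$, a partial sum of $\hat c_j$ or $\hat r_j$, or the result of $O(1)$ operations on the numbers already listed. This completes the proof. ∎

## 5. Remarks

**Residues serve only to keep the numbers short.** The operation bound also holds using only rational arithmetic, divisibility tests and the $m$ factorizations. To see this, represent an element of $\mathbb F_p$ by any integer in its class. Ring operations become integer operations, and a zero test becomes a divisibility test.

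Since $\Delta_aS_a$ is integral, a pair $(j,p)$ needs only three inverses modulo $p$: those of $\Delta_a$, of $\pi_j^{(p)}$ and of $M_j/p$. The inverse of $x$ is represented by $x^{p-2}$, which repeated squaring computes in $O(\log p)$ operations. As $\sum_{p\in P_j}\log_2p\le4mL$, the extra cost is $O(m^2L)$ in total.

**Scope.** As in [DT], a factorization counts as one operation. Our algorithm is dense and stores $O(hm^2)$ numbers, and we make no claim about its practical speed. The structure theorem of [DT, §4] on the effect of torsion on barcodes is a separate result and is not treated here.
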